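\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Proof}{\par\noindent{\em Proof. }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}$\Box$\smallskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ha}{{\mathcal H}^1}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of quantitative geometric rigidity in SBD}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We give a short proof of the theorem of Friedrich and Schmidt that a planar deformation with small elastic energy and a crack of bounded length is, after a small modification, close to a piecewise rigid motion. We first cut the body, at small cost, into pieces which satisfy an isoperimetric inequality. On each piece a blow-up argument then gives a Morrey estimate for the distance of the deformation gradient from one rotation. Apart from standard facts about $BV$ functions, the proof uses only the estimate of Friesecke, James and M\"uller on a square and the qualitative theorem of Chambolle, Giacomini and Ponsiglione. It gives slightly more than the original statement: the estimates hold up to the boundary, and the Griffith energy need not be relaxed.
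\end{abstract}

\tableofcontents

\section{Introduction}

A rigidity theorem says that a map whose gradient is everywhere close to some rotation is close to one rigid motion. For Sobolev maps the optimal result of this kind is due to Friesecke, James and M\"uller \cite{FJM}. In the variational theory of brittle fracture \cite{FM} deformations may jump across a crack, of which only the length is controlled. The body may then fall apart, and one can at best expect one rigid motion for each fragment. Chambolle, Giacomini and Ponsiglione \cite{CGP} proved that this is exactly what happens when the elastic energy vanishes.

The quantitative counterpart in the plane was found by Friedrich and Schmidt \cite{FS}. It underlies the derivation of linearized Griffith energies in \cite{F-lin} and of a theory for brittle beams in \cite{Sch}. Its proof is long. Starting from the Korn-Poincar\'e inequality of \cite{F-KP}, it modifies the crack and the deformation on an unbounded number of length scales, and finally rebuilds the crack from Jordan curves in order to recover the correct surface energy.

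Much has since been learned in the geometrically linear setting. Korn and Korn-Poincar\'e inequalities for functions with a small jump set were proved in \cite{CCF,CFI,CCS}. Friedrich \cite{F-pK} obtained a piecewise Korn inequality in the plane, using a decomposition into John domains \cite{F-John}, and Friedrich and Solombrino \cite[Section 4]{FSol} refined it so that the partition adds arbitrarily little to the crack. The latter result is the closest linear analogue of our Theorem \ref{th:strong}. In the nonlinear setting there are rigidity estimates for models with an additional second gradient or curvature term \cite{F-ns,FKZ}. Without such terms, we are not aware of a proof of the theorem of \cite{FS} other than the original one.

Our aim is to give a short proof. We do not try to simplify the crack. Instead we enlarge it slightly, until no part of a fragment can be detached by a cut that is short compared with the size of that part. The surface energy is thereby under control from the start. It remains to show that such fragments are rigid, and this takes one local estimate and one compactness argument. No result of \cite{FS} or \cite{F-KP}, and none of the Korn inequalities just mentioned, is used.

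Several of the devices have a history. Splitting repeatedly along cheap cuts is the usual way of decomposing a graph into expanders, see e.g.\ \cite{KVV}. The local estimate is based on the proof of the Poincar\'e inequality in $SBV$ by De Giorgi, Carriero and Leaci \cite{DCL}, and on the idea, developed in \cite{CFI,CCI,CCS}, of replacing a function by a Sobolev function on a family of balls covering its jump set. Cutting along level sets to make a function bounded is the piecewise Poincar\'e inequality of \cite{F-pK}. Blowing up where a norm is almost attained follows Simon's proof of the Schauder estimates \cite{Sim}, and our contradiction comes from De Giorgi's differential inequality for the volume of a set in concentric balls. Morrey-Campanato estimates with the same scaling as ours were recently obtained, by way of John domains, for almost-minimizers of the linear Griffith energy \cite{LLL}.

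Section \ref{sec:main} contains the statements and an outline of the argument, and Section \ref{sec:pre} lists the results we quote. The body is cut in Section \ref{sec:cut}. The local estimate is proved in Section \ref{sec:local} and the rigidity of the pieces in Section \ref{sec:piece}. Section \ref{sec:proof} puts these together.

\section{The main result and overview of the proof}\label{sec:main}

\subsection{The main setting}

Throughout, $\Omega\subset\R^2$ is a bounded open set with Lipschitz boundary. Matrices carry the Euclidean norm, and $e(G)=\frac12(G+G^T)$. For $M>0$ let $SBV_M(\Omega)$ be the set of all $y\in SBV(\Omega,\R^2)$ with $\|\nabla y\|_\infty\le M$ and $\Ha(J_y)<\infty$. Let $W:\R^{2\times2}\to[0,\infty)$ be continuous with $W(\Id)=0$; the further assumptions on $W$ made in \cite{FS} will not be needed. For $\eps,\rho>0$ and $U\subset\Omega$, the Griffith energy and its relaxed version are
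\begin{align*}
E_\eps(y)&=\frac1\eps\int_\Omega W(\nabla y)+\Ha(J_y),\\
E^\rho_\eps(y,U)&=\frac1\eps\int_U W(\nabla y)+\int_{J_y\cap U}\min\Big\{\frac{|[y]|}{\sqrt\eps\rho},1\Big\}\,d\Ha .
\end{align*}
Clearly $E^\rho_\eps(y,U)\le E_\eps(y)$. We fix any $c_0>0$ and put $\Omega_\rho=\{x\in\Omega:\dist(x,\partial\Omega)>c_0\rho\}$. The deformations under consideration are those with
\begin{equation}\label{eq:hyp}
y\in SBV_M(\Omega),\qquad \Ha(J_y)\le M,\qquad \int_\Omega\dist^2(\nabla y,SO(2))\le M\eps .
\end{equation}

\subsection{Rigidity estimates}

The following is \cite[Theorem 2.1]{FS}. We write $P(\cdot,\Omega_\rho)$ for the perimeter in $\Omega_\rho$.

\begin{theorem}\label{th:main}
Let $M>0$ and $0<\eta<\frac12$, and let $\rho>0$ be small. There are constants $C=C(\Omega,M)$ and $\hat C=\hat C(\Omega,M,\eta,\rho)$ such that the following is true for all sufficiently small $\eps>0$. For every $y\in L^2(\Omega,\R^2)$ satisfying \eqref{eq:hyp} there are an open set $\Omega_y\subset\Omega$ with $|\Omega\setminus\Omega_y|\le C\rho$ and a map $\hat y\in SBV_{2M}(\Omega)\cap L^2(\Omega,\R^2)$ with
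\begin{gather}
\|\hat y-y\|^2_{L^2(\Omega_y)}+\|\nabla\hat y-\nabla y\|^2_{L^2(\Omega_y)}\le C\eps\rho,\label{eq:close}\\
E^\rho_\eps(\hat y,\Omega_\rho)\le E_\eps(y)+C\rho.\label{eq:energy}
\end{gather}
Moreover, there are a Caccioppoli partition $(P_j)_j$ of $\Omega_\rho$ with $\sum_jP(P_j,\Omega_\rho)\le C$, rotations $R_j\in SO(2)$ and vectors $c_j\in\R^2$ such that the function $u$ given by $u(x)=\hat y(x)-(R_jx+c_j)$ on $P_j$ and $u=0$ on $\Omega\setminus\Omega_\rho$ satisfies
\begin{equation}\label{eq:mainest}
\begin{aligned}
&(i)\ \ \Ha(J_u)\le C, &&(ii)\ \ \|u\|^2_{L^2(\Omega_\rho)}\le\hat C\eps,\\
&(iii)\ \ \sum\nolimits_j\|e(R_j^T\nabla u)\|^2_{L^2(P_j)}\le\hat C\eps,\qquad &&(iv)\ \ \|\nabla u\|^2_{L^2(\Omega_\rho)}\le\hat C\eps^{1-\eta}.
\end{aligned}
\end{equation}
\end{theorem}

We deduce it from a statement about $y$ itself. Here $\partial^*$ denotes the essential boundary.

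\begin{theorem}\label{th:strong}
Let $M\ge1$, $1<p<2$ and $0<\rho<1$. There are $C=C(\Omega,M)$ and constants $\hat C,\eps_0>0$ depending on $\Omega,M,p,\rho$ such that the following is true for $0<\eps\le\eps_0$. For every $y$ satisfying \eqref{eq:hyp} there is a partition of $\Omega$ into sets $P_0,P_1,\dots,P_n$ of finite perimeter with $n\le|\Omega|\rho^{-2}$ and
\begin{equation}\label{eq:partition}
|P_0|\le C\rho,\qquad \Ha(\Sigma\setminus J_y)\le C\rho,\qquad\text{where }\ \Sigma=\Omega\cap\bigcup\nolimits_{j=0}^n\partial^*P_j,
\end{equation}
and for $j=1,\dots,n$ there are $R_j\in SO(2)$ and $c_j\in\R^2$ with
\begin{equation}\label{eq:strong}
\begin{gathered}
\|y-(R_j\,\cdot+c_j)\|_{L^\infty(P_j)}\le\hat C\sqrt\eps,\\
\int_{P_j}|\nabla y-R_j|^p\le\hat C\eps^{p/2},\qquad \int_{P_j}|\nabla y-R_j|^4\le\hat C\eps .
\end{gathered}
\end{equation}
\end{theorem}

\begin{rem}{\normalfont
(i) The modification $\hat y$ is obtained by replacing $y$ with the identity on $P_0$. It satisfies $\Ha(J_{\hat y}\cup\Sigma)\le\Ha(J_y)+C\rho$ and $E_\eps(\hat y)\le E_\eps(y)+C\rho$, which is stronger than \eqref{eq:energy}.

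(ii) The constant $\hat C$ comes from a compactness argument and is not explicit.}
\end{rem}

\subsection{Overview of the proof}

The size $m(A)$ of a part $A$ of the body is measured by its perimeter, plus twice the length of the cracks in it, plus its rescaled elastic energy. We cut off $A$ whenever the cut is much shorter than $m(A)$, and we discard fragments of small area. The total length of the cuts is small. Each remaining piece $U$ satisfies an isoperimetric inequality, and a disc of radius $r\ge\eps$ contains at most a multiple of $r$ of its energy (Lemma \ref{lem:cut}).

The main step is to show that on such a piece, for a single rotation $R$ and all discs,
\begin{equation}\label{eq:morrey0}
\int_{U\cap B_r(x)}|\nabla y-R|^p\le\Lambda^p\,r^{2-p/2}\qquad\text{with }\ \Lambda\le C\sqrt\eps
\end{equation}
(Theorem \ref{th:piece}). Since $\nabla y$ is bounded, the inequality holds with \emph{some} finite $\Lambda$. Since $2-p/2>1$, it then shows that small discs covering a crack of bounded length carry only a small part of the integral. We can therefore close the cracks in these discs and apply the Sobolev rigidity estimate, with an error that is small relative to $\Lambda$ (Lemma \ref{lem:local}). If $\Lambda\gg\sqrt\eps$, we blow up at a disc where \eqref{eq:morrey0} is almost an equality. The local estimate makes the rescaled gradients converge strongly, and the limit is piecewise rigid, with a part that is rotated against $R$. The isoperimetric inequality forces this part to have area of order $r^2$ in large discs, whereas \eqref{eq:morrey0} allows only $r^{2-p/2}$.

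The other two estimates in \eqref{eq:strong} follow from \eqref{eq:morrey0}: one by a second use of the local estimate, the other by a last cut along level sets.

\section{Preliminaries}\label{sec:pre}

\subsection{Special functions of bounded variation}

We write $B_r(x)$ for open discs, $B_r=B_r(0)$, and $A^1$ for the set of points where $A$ has density one. Relations between boundaries, jump sets and sets of the form $A^1$ are understood up to $\Ha$-null sets. The following facts can be found in \cite[Chapters 3 and 4]{AFP}.

\smallskip
\emph{Sets of finite perimeter.} The essential boundary of a union, intersection or difference of two sets lies in the union of their essential boundaries. Let $U$ be the disjoint union of two sets $A,A'$ of finite perimeter and let $I=\partial^*A\cap\partial^*A'$. Since each of these sets has density $0$, $\frac12$ or $1$ at $\Ha$-a.e.\ point, we have, with disjoint unions,
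\begin{equation}\label{eq:federer}
I=\partial^*A\cap U^1,\qquad U^1=A^1\cup(A')^1\cup I,\qquad \partial^*U=(\partial^*A\setminus I)\cup(\partial^*A'\setminus I).
\end{equation}
Bounded sets satisfy the isoperimetric inequality $|A|^{1/2}\le\Ha(\partial^*A)$. By the relative isoperimetric inequality there is a universal $\delta\in(0,1)$ such that for every disc $B$ of radius $r$
\begin{equation}\label{eq:reliso}
\tfrac14|B|\le|A\cap B|\le\tfrac34|B|\quad\Longrightarrow\quad\Ha(\partial^*A\cap B)\ge2\delta r .
\end{equation}

\emph{Calculus.} Lipschitz functions of $SBV$ maps and products of bounded $SBV$ maps are in $SBV$ on bounded domains, and these operations create no new jumps. The approximate gradients of two maps agree a.e.\ on the set where the maps agree. If $f\in SBV(D)$ is scalar, then $\{f>t\}$ has finite perimeter in $D$ for a.e.\ $t$, and the coarea formula gives, for each Borel set $K\supset J_f$,
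\begin{equation}\label{eq:coarea}
\int_\R\Ha\big(D\cap\partial^*\{f>t\}\setminus K\big)\,dt\le\int_D|\nabla f| .
\end{equation}

\emph{Ambrosio's compactness theorem.} Let $B$ be a disc and $p>1$. If $w_k\in SBV(B,\R^2)$ and $\|w_k\|_\infty+\|\nabla w_k\|_{L^p}+\Ha(J_{w_k})$ is bounded, then a subsequence converges a.e.\ to some $w\in SBV(B,\R^2)$ with $\Ha(J_w)<\infty$, and $\nabla w_k\rightharpoonup\nabla w$ in $L^p$.

\subsection{Geometric rigidity}

The first result is from \cite{FJM}; see \cite[Section 2.4]{CS} for $p\ne2$.

\begin{theorem}\label{th:fjm}
Let $1<p<\infty$. For every square $Q$ and every $v\in W^{1,p}(Q,\R^2)$ there is $R\in SO(2)$ with $\int_Q|\nabla v-R|^p\le C(p)\int_Q\dist^p(\nabla v,SO(2))$.
\end{theorem}

The second is the case of zero elastic energy \cite[Theorems 1.1 and A.1]{CGP}.

\begin{theorem}\label{th:cgp}
Let $B$ be a disc and let $w\in SBV(B,\R^2)$ with $\Ha(J_w)<\infty$. Suppose that $\nabla w\in SO(2)$ a.e., or that $\nabla w$ is skew-symmetric a.e. Then there is an at most countable partition $(D_i)_i$ of $B$ with $\sum_i\Ha(\partial^*D_i)<\infty$ such that $w$ coincides with an affine map a.e.\ on each $D_i$.
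\end{theorem}

\section{Cutting the domain}\label{sec:cut}

From now on $M\ge1$ is fixed. For a given map $y$ we abbreviate $g=\dist(\nabla y,SO(2))$.

\begin{definition}\label{def:stable}{\normalfont
Let $U\subset\R^2$ be a bounded set of finite perimeter. Let $y:U\to\R^2$ be bounded, with $y\chi_U\in SBV(\R^2,\R^2)$ and $|\nabla y|\le M$ on $U$. Let $K$ be a Borel set containing $\partial^*U$ and $J_{y\chi_U}$. For $L\ge1$ and $\eps>0$ we call $(U,K,y)$ \emph{$(L,\eps)$-stable} if
\begin{equation}\label{eq:S1}
\Ha(K\cap B_r(x))+\frac1\eps\int_{U\cap B_r(x)}g^2\le L(r+\eps)
\end{equation}
for all discs $B_r(x)$, and
\begin{equation}\label{eq:S2}
|A|^{1/2}\le L\big(\Ha(\partial^*A\setminus K)+\eps\big)
\end{equation}
for all sets $A\subset U$ of finite perimeter with $|A|\le\frac34|U|$.}
\end{definition}

The term $\eps$ on the right-hand sides will do no harm, and it makes the following construction finite. For $y\in SBV_M(\Omega)$ and $U\subset\Omega$ we put $K_U=\partial^*U\cup(J_y\cap U^1)$.

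\begin{lemma}\label{lem:cut}
Let $0<\rho<1$. There are $C=C(\Omega,M)$ and $L=L(\Omega,M,\rho)$ such that for all $\eps>0$ and all $y$ satisfying \eqref{eq:hyp} there are disjoint sets $U_1,\dots,U_n\subset\Omega$ of finite perimeter, $n\le|\Omega|\rho^{-2}$, with
\begin{equation}\label{eq:cut}
\Big|\Omega\setminus\bigcup\nolimits_jU_j\Big|\le C\rho,\qquad \Ha\Big(\Omega\cap\bigcup\nolimits_j\partial^*U_j\setminus J_y\Big)\le2\rho,
\end{equation}
such that each triple $(U_j,K_{U_j},y)$ is $(L,\eps)$-stable and $\Ha(K_{U_j})\le C$.
\end{lemma}

\Proof For sets $A\subset U\subset\Omega$ of finite perimeter define
$$m(A)=\Ha(\partial^*A)+2\Ha(J_y\cap A^1)+\frac1\eps\int_Ag^2,\qquad \gamma(A,U)=\Ha(\partial^*A\setminus K_U).$$
By \eqref{eq:federer}, $\gamma(A,U)$ is the length of the part of the interface between $A$ and $U\setminus A$ which lies outside $J_y$, and
\begin{equation}\label{eq:additive}
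\gamma(A,U)=\gamma(U\setminus A,U),\qquad m(A)+m(U\setminus A)=m(U)+2\gamma(A,U).
\end{equation}
We first remove the set where $y$ is very large. By \eqref{eq:coarea} for $f=|y|$ there is a $t$ such that $\Omega'=\{|y|\le t\}$ has finite perimeter, $|\Omega\setminus\Omega'|\le\rho$ and $\Ha(\Omega\cap\partial^*\Omega'\setminus J_y)\le\rho$. Then $m(\Omega')\le m_0:=\Ha(\partial\Omega)+4M+1$. For every $U\subset\Omega'$ of finite perimeter, $y\chi_U$ is a bounded $SBV$ map on $\R^2$ which jumps only on $K_U$.

\smallskip
(I) \emph{The construction.} Define $\theta>0$ by $\theta(1+|\Omega|^2\rho^{-4})=\rho/(m_0+2)$. Call a set \emph{large} if its area exceeds $\rho^2$, and \emph{small} otherwise. We start with the family $\{\Omega'\}$. As long as some large member $U$ has a subset $A$ of finite perimeter with
\begin{equation}\label{eq:split}
|A|\le\tfrac12|U|\qquad\text{and}\qquad\gamma(A,U)+\eps<\theta\,m(A),
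\end{equation}
we replace $U$ by $A$ and $U\setminus A$. Let $\Gamma_k$ be the sum of the numbers $\gamma(A,U)$ over the first $k$ steps. By \eqref{eq:additive}, the sum of $m$ over the family after $k$ steps is $m(\Omega')+2\Gamma_k$.

A small set $A$ is never split again, so the steps with small $A$ together contribute at most $\theta(m_0+2\Gamma_k)$ to $\Gamma_k$. A step with large $A$ also contributes at most $\theta(m_0+2\Gamma_k)$. There are at most $|\Omega|^2\rho^{-4}$ such steps, because the sum of the squared areas of the members never increases, and drops by $2|A||U\setminus A|\ge\rho^4$ in each of them. Hence $(m_0+2)\Gamma_k\le\rho(m_0+2\Gamma_k)$, which gives $\Gamma_k\le\rho$. In particular the sum of $m$ over the family never exceeds $m_0+2$. Since every $A$ in \eqref{eq:split} has $m(A)>\eps/\theta$, the number of steps with small $A$ is finite as well, and the process stops.

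Let $U_1,\dots,U_n$ be the large members of the final family. Each small member $A$ satisfies $|A|\le\rho|A|^{1/2}\le\rho\,m(A)$. Together with $\Gamma_k\le\rho$ and the choice of $\Omega'$, this proves \eqref{eq:cut}. Also $\Ha(K_{U_j})\le m(U_j)\le m_0+2$.

\smallskip
(II) \emph{Stability.} Let $U=U_j$. Since the process has stopped,
\begin{equation}\label{eq:stop}
\theta\,m(A)\le\gamma(A,U)+\eps\qquad\text{whenever }A\subset U,\ |A|\le\tfrac12|U| .
\end{equation}
If $|A|\le\frac34|U|$, the smaller of $A$ and $U\setminus A$ has area at least $\frac13|A|$. Applying \eqref{eq:stop} and the isoperimetric inequality to it, we obtain \eqref{eq:S2} for $L\ge\sqrt3/\theta$.

For \eqref{eq:S1} let $A=U\cap B_r(x)$. The left-hand side of \eqref{eq:S1} is at most $m(A)$ and at most $m(U)$. If $|A|\le\frac12|U|$, we use \eqref{eq:stop} and $\gamma(A,U)\le2\pi r$. Otherwise $\pi r^2>\frac12\rho^2$, so that $r\ge\rho/3$ and $m(U)\le3(m_0+2)r/\rho$. \eop

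\section{A local rigidity estimate}\label{sec:local}

For an open square $Q$ we denote by $3Q$ the concentric square with three times its side length, and by $(F)_Q$ the mean value of $F$ on $Q$.

\begin{lemma}\label{lem:local}
Let $1<q\le2$, $0\le\beta<1$ and $\Lambda>0$. Let $u\in SBV(\R^2,\R^2)$, with $u$ and $\nabla u$ bounded, and suppose that
\begin{equation}\label{eq:morreyhyp}
\int_{B_r(x)}|\nabla u|^q\le\Lambda^qr^{2-\beta}\qquad\text{for all discs }B_r(x).
\end{equation}
Let $Q$ be a square of side length $s$ and let $\ell=\Ha(J_u\cap3Q)$. Then, with $C=C(q,\beta)$,
\begin{equation}\label{eq:local}
\int_Q|\nabla u-(\nabla u)_Q|^q\le C\int_Q\dist^q(\Id+\nabla u,SO(2))+C\Lambda^q\min\{s,\ell\}^{2-\beta}.
\end{equation}
\end{lemma}

\Proof It suffices to prove \eqref{eq:local} with some constant matrix in place of $(\nabla u)_Q$. If $\ell>\delta s/12$, the zero matrix will do, by \eqref{eq:morreyhyp}. So let $\ell\le\delta s/12$. We will construct a Lipschitz map $v:Q\to\R^2$ with
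\begin{equation}\label{eq:fill}
\int_Q|\nabla u-\nabla v|^q\le C\Lambda^q\ell^{2-\beta}.
\end{equation}
Theorem \ref{th:fjm} for $\id+v$ and the triangle inequality then give \eqref{eq:local}.

\smallskip
(I) \emph{A scale above which the crack is sparse.} Call a disc $B_r(x)$ \emph{bad} if $\Ha(J_u\cap3Q\cap B_r(x))>\delta r$. Bad discs have bounded radii. By Vitali's covering lemma there are at most countably many disjoint bad discs $B_{r_i}(x_i)$ such that every bad disc $B_r(x)$ meets one of them with $r\le2r_i$. Note that $\sum_ir_i\le\ell/\delta\le s/12$. Put
$$d(x)=\sup\nolimits_i\,(6r_i-|x-x_i|)_+,\qquad \omega=\{d>0\}=\bigcup\nolimits_iB_{6r_i}(x_i),$$
with $d=0$ if there are no bad discs. The function $d$ is $1$-Lipschitz and $d\le s/2$. If $B_r(x)$ is bad and $i$ is as above, then $|x-x_i|\le3r_i$, so $d(x)\ge3r_i>r$. Therefore
\begin{equation}\label{eq:good}
\Ha(J_u\cap B_r(x))\le\delta r\qquad\text{if }x\in Q,\ r>0\text{ and }d(x)\le r\le s .
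\end{equation}
On $B_{6r_i}(x_i)$ we have $d\ge6r_i-|\cdot-x_i|$. As $\beta<1$, this and \eqref{eq:morreyhyp} give
\begin{equation}\label{eq:omega}
\int_\omega\big(\Lambda^qd^{-\beta}+|\nabla u|^q\big)\le C\Lambda^q\sum\nolimits_ir_i^{2-\beta}\le C\Lambda^q\ell^{2-\beta}.
\end{equation}

(II) \emph{Trimmed means.} Let $f$ be a component of $u$ and let $T>\|f\|_\infty$. With $\psi(\sigma)=\min\{1,(3\sigma-1)_+\}$ define
$$\sigma(x,r,t)=\frac{|\{f>t\}\cap B_r(x)|}{\pi r^2},\qquad \bar f(x,r)=-T+\int_{-T}^T\psi(\sigma(x,r,t))\,dt .$$
(This is the mean of the middle third of the values of $f$ on $B_r(x)$.) If $h=|x-x'|+|r-r'|$ is at most a small universal multiple of $r$, then $|\sigma(x,r,t)-\sigma(x',r',t)|\le Ch/r<\frac1{12}$ for all $t$. Since $\psi$ is constant on $[0,\frac13]$ and on $[\frac23,1]$, it follows that
$$|\bar f(x,r)-\bar f(x',r')|\le\frac{Ch}r\,|{\cal T}(x,r)|,\qquad {\cal T}(x,r):=\{t:\tfrac14\le\sigma(x,r,t)\le\tfrac34\}\subset[-T,T].$$
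Let $(x,r)$ be as in \eqref{eq:good}. By \eqref{eq:reliso} we have $\Ha(B_r(x)\cap\partial^*\{f>t\}\setminus J_u)\ge\delta r$ for a.e.\ $t\in{\cal T}(x,r)$. Hence $\delta r\,|{\cal T}(x,r)|\le\int_{B_r(x)}|\nabla u|$ by \eqref{eq:coarea}.

For $0<\tau<s$ let $d_\tau=\max\{d,\tau\}$, and define $v_\tau:Q\to\R^2$ componentwise by $x\mapsto\bar f(x,d_\tau(x))$. We have shown that $v_\tau$ is locally Lipschitz and
\begin{equation}\label{eq:gradv}
|\nabla v_\tau(x)|\le\frac C{d_\tau(x)^2}\int_{B_{d_\tau(x)}(x)}|\nabla u|\qquad\text{for a.e.\ }x\in Q .
\end{equation}
In particular the $v_\tau$ are Lipschitz uniformly in $\tau$. Let $\tau\to0$. For $x\in Q\cap\omega$ the value $v_\tau(x)$ is independent of $\tau$ once $\tau<d(x)$. At each Lebesgue point $x\in Q\setminus\omega$ of $u$ we have $v_\tau(x)\to u(x)$, because $\sigma(x,\tau,t)$ tends to $1$ for $t<f(x)$ and to $0$ for $t>f(x)$. Thus $v_\tau$ converges to a Lipschitz map $v$ with $v=u$, and hence $\nabla v=\nabla u$, a.e.\ in $Q\setminus\omega$. In $Q\cap\omega$ we get $|\nabla v|^q\le C\Lambda^qd^{-\beta}$ from \eqref{eq:gradv}, H\"older's inequality and \eqref{eq:morreyhyp}. Now \eqref{eq:fill} follows from \eqref{eq:omega}. \eop

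\section{Rigidity of the pieces}\label{sec:piece}

\subsection{A Morrey estimate}

\begin{theorem}\label{th:piece}
Let $1<p<2$ and $L\ge1$. There is $C=C(M,L,p)$ with the following property. If $\eps>0$, $(U,K,y)$ is $(L,\eps)$-stable and $R$ minimizes $\int_U|\nabla y-R|$ over $SO(2)$, then
$$\int_{U\cap B_r(x)}|\nabla y-R|^p\le C\eps^{p/2}r^{2-p/2}\qquad\text{for all discs }B_r(x).$$
\end{theorem}

\Proof Let $\Lambda$ be the least number such that $\int_{U\cap B_r(x)}|\nabla y-R|^p\le\Lambda^pr^{2-p/2}$ for all discs. It is finite, since $U$ and $\nabla y$ are bounded. Suppose that the theorem fails. Then there are $(L,\eps_k)$-stable triples $(U_k,K_k,y_k)$, with associated $R_k$ and $\Lambda_k$, such that $\Lambda_k^2/\eps_k\to\infty$.

The assumptions are preserved if we rotate $y$. They are also preserved if we replace $y$ by $r_0^{-1}y(x_0+r_0\,\cdot)$, the sets $U$, $K$ by $r_0^{-1}(U-x_0)$, $r_0^{-1}(K-x_0)$, and $\eps$ by $\eps/r_0$. This turns $\Lambda^2$ into $\Lambda^2/r_0$, so the quotient $\Lambda^2/\eps$ is unchanged. We may therefore assume that $R_k=\Id$ and that the unit disc is almost extremal. That is, the maps
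$$u_k=\Lambda_k^{-1}(y_k-\id)\chi_{U_k},\qquad F_k=\nabla u_k$$
satisfy
\begin{equation}\label{eq:norm}
\int_{B_r(x)}|F_k|^p\le r^{2-p/2}\quad\text{for all discs},\qquad \int_{B_1}|F_k|^p\ge\frac12 .
\end{equation}
Note that $J_{u_k}\subset K_k$. As $|\Lambda_kF_k|\le M+\sqrt2$, the second inequality shows that $\Lambda_k$ is bounded. So $\eps_k\to0$, and we may assume $\Lambda_k\to\Lambda_\infty\ge0$. We will pass to further subsequences without comment.

The sets ${\cal S}_k=\Lambda_k^{-1}(SO(2)-\Id)$ are circles through $0$ in the plane of matrices $\big(\begin{smallmatrix}a&-b\\ b&a\end{smallmatrix}\big)$. They converge, in the sense of Kuratowski, to the circle ${\cal S}=\Lambda_\infty^{-1}(SO(2)-\Id)$ if $\Lambda_\infty>0$, and to the line ${\cal S}$ of skew-symmetric matrices if $\Lambda_\infty=0$. Every matrix $G$ in this plane satisfies $|Gx|=|G||x|/\sqrt2$. By \eqref{eq:S1} and $\eps_k/\Lambda_k^2\to0$,
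\begin{equation}\label{eq:strain}
\dist(F_k,{\cal S}_k)\to0\qquad\text{in }L^2_{\rm loc}(\R^2).
\end{equation}
We work in the disc $B=B_N$, where $N\ge2$ is fixed so large that
\begin{equation}\label{eq:N}
(N-1)^2>32\pi L^2N^{2-p/2}.
\end{equation}

(I) \emph{The gradients converge strongly.} Let $0<s\le1$, and let $\Pi_sF_k$ be the function equal to $(F_k)_Q$ on each square $Q$ of a fixed grid of side length $s$. We apply Lemma \ref{lem:local} to $\Lambda_ku_k$, with $q=p$, $\beta=p/2$ and $\Lambda=\Lambda_k$, and use $\min\{s,\ell\}^{2-p/2}\le s^{1-p/2}\ell$. Dividing by $\Lambda_k^p$ and summing over the squares that meet $B$, we find
$$\int_B|F_k-\Pi_sF_k|^p\le C\int_{B_{N+3}}\dist^p(F_k,{\cal S}_k)+Cs^{1-p/2}\,\Ha(K_k\cap B_{N+3}).$$
By \eqref{eq:strain} and \eqref{eq:S1}, the upper limit of the right-hand side as $k\to\infty$ is at most $Cs^{1-p/2}$, with $C$ independent of $s$. For fixed $s$ the functions $\Pi_sF_k|_B$ are bounded in a finite-dimensional space. A diagonal argument thus gives $F_k\to F$ in $L^p(B)$ and a.e. By \eqref{eq:strain}, $F\in{\cal S}$ a.e.

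\smallskip
(II) \emph{The limit is piecewise rigid.} The $u_k$ need not be uniformly bounded, so we reduce them modulo $\Z^2$. For each $k$ and each component $u_k^i$, \eqref{eq:coarea} provides $\tau\in(0,1)$ such that the sets $\{u^i_k>\tau+z\}$, $z\in\Z$, have finite perimeter in $B$ and
$$\sum\nolimits_{z\in\Z}\Ha\big(B\cap\partial^*\{u_k^i>\tau+z\}\setminus K_k\big)\le\int_B|F_k| .$$
Put $w_k^i=u_k^i-\lceil u_k^i-\tau\rceil$. Then $w_k\in SBV(B,\R^2)$, $|w_k^i|\le1$, $\nabla w_k=F_k$, and $\Ha(J_{w_k})\le\Ha(K_k\cap B)+2\int_B|F_k|$ is bounded. By Ambrosio's theorem $w_k\to w$ a.e., where $w\in SBV(B,\R^2)$ is bounded, $\nabla w=F$ and $\Ha(J_w)<\infty$. We apply Theorem \ref{th:cgp} to $\id+\Lambda_\infty w$ if $\Lambda_\infty>0$, and to $w$ otherwise. Using also the isoperimetric inequality, we obtain a partition $(D_i)_i$ of $B$ with
$$w(x)=G_ix+b_i\ \text{ on }D_i,\qquad G_i\in{\cal S},\qquad \sum\nolimits_i|D_i|^{1/2}<\infty .$$

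Since $\int_{B_1}|F|^p\ge\frac12$, there is an index, say $0$, with $|D_0\cap B_1|>0$ and $|G_0|^p\ge\frac1{2\pi}$. Let $a(x)=G_0x+b_0$, and define on $B$
$$f_k=\dist(u_k-a,\Z^2),\qquad f=\dist(w-a,\Z^2),\qquad A=\{f=0\}\supset D_0 .$$
As $u_k-w_k$ takes values in $\Z^2$, we have $f_k\to f$ a.e. Moreover $f_k\in SBV(B)$, $J_{f_k}\subset K_k$ and $|\nabla f_k|\le|F_k-G_0|$.

The bounded map $w-a$ comes within distance $1$ of only finitely many lattice points, say $n_0$ of them. So if $\kappa_i:=|G_i-G_0|\neq0$ and $0<t<1$, then $D_i\cap\{f\le t\}$ is covered by $n_0$ closed discs of radius $\sqrt2t/\kappa_i$. This has two consequences. First, $F=G_0$ a.e.\ on $A$, and hence by \eqref{eq:norm}
\begin{equation}\label{eq:upper}
|A|\le2\pi N^{2-p/2}.
\end{equation}
Second,
\begin{equation}\label{eq:free}
\frac1t\int_{\{f\le t\}}|F-G_0|\le\sum_{\kappa_i\ne0}\min\Big\{\frac{\kappa_i|D_i|}t,\ \frac{2\pi n_0t}{\kappa_i}\Big\}\longrightarrow0\qquad\text{as }t\to0 .
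\end{equation}
Indeed, each term tends to zero and is bounded by $(2\pi n_0|D_i|)^{1/2}$, which is summable.

\smallskip
(III) \emph{The set $A$ occupies at most half of $U_k$.} Since $F_k=0$ outside $U_k$,
\begin{equation}\label{eq:inside}
|G_0|\,|A\setminus U_k|\le\int_A|F_k-F|\to0 .
\end{equation}
Choose $H_k\in{\cal S}_k$ with $H_k\to G_0$. The minimality of $R_k=\Id$ gives $\int_{U_k}|F_k|\le\int_{U_k}|F_k-H_k|$, and therefore
$$\int_{U_k\cap A}\big(|F_k|-|F_k-H_k|\big)\le|H_k|\,|U_k\setminus A| .$$
The left-hand side tends to $|G_0||A|$. With \eqref{eq:inside} we conclude that $\liminf_k|U_k|\ge2|A|>0$. On the other hand $\limsup_k|\{f_k<t\}|\le|\{f\le t\}|$, which tends to $|A|$ as $t\to0$. So for each small $t>0$ and all large $k$,
\begin{equation}\label{eq:half}
|\{f_k<t\}|\le\tfrac34|U_k| .
\end{equation}

(IV) \emph{The set $A$ grows quadratically.} Let $V(r)=|A\cap B_r|$ and $1\le r<r'<N$. Take a Lipschitz function $0\le\varphi\le1$ with $\varphi=1$ on $B_r$, $\varphi=0$ outside $B_{r'}$ and $|\nabla\varphi|\le(r'-r)^{-1}$. For $t$ and $k$ as in \eqref{eq:half} let $h_k=\varphi\,(1-f_k/t)_+$. For a.e.\ $\tau\in(0,\frac12)$ we may use the set $U_k\cap\{h_k>\tau\}$ in \eqref{eq:S2}. It contains $U_k\cap B_r\cap\{f_k<t/2\}$, and its essential boundary lies in $K_k\cup\partial^*\{h_k>\tau\}$. Averaging over $\tau$ and using \eqref{eq:coarea}, we obtain
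\begin{align*}
|U_k\cap B_r\cap\{f_k<t/2\}|^{1/2}&\le2L\int_B|\nabla h_k|+L\eps_k\\
&\le2L\,\frac{|\{f_k<t\}\cap B_{r'}\setminus B_r|}{r'-r}+\frac{2L}t\int_{\{f_k<t\}}|F_k-G_0|+L\eps_k .
\end{align*}
Let $k\to\infty$. By \eqref{eq:inside}, the lower limit of the left-hand side is at least $V(r)^{1/2}$. The upper limit of the right-hand side is at most the same expression with $\{f\le t\}$, $F$, $0$ in place of $\{f_k<t\}$, $F_k$, $\eps_k$. Now let $t\to0$ and use \eqref{eq:free}. This yields
$$V(r)^{1/2}\le2L\,\frac{V(r')-V(r)}{r'-r}.$$
The function $V$ is nondecreasing and Lipschitz, and $V(1)>0$. Hence $(V^{1/2})'\ge\frac1{4L}$ a.e.\ in $(1,N)$, and $|A|=V(N)\ge(N-1)^2/(16L^2)$. In view of \eqref{eq:N}, this contradicts \eqref{eq:upper}. \eop

\subsection{An estimate of fourth order}

\begin{corollary}\label{cor:four}
Under the assumptions of Theorem \ref{th:piece}, with $C=C(M,L,p)$,
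$$\int_U|\nabla y-R|^4\le C\int_Ug^2+C\eps\,\Ha(K).$$
\end{corollary}

\Proof Let $u=(R^Ty-\id)\chi_U$, so that $|\nabla u|=|\nabla y-R|\chi_U\le M':=M+\sqrt2$. By Theorem \ref{th:piece} and H\"older's inequality, $|(\nabla u)_Q|\le C_1(\eps/s)^{1/2}$ for all squares $Q$ of side length $s$, where $C_1=C_1(M,L,p)$. Given $\lambda>0$, we take a grid of side length $s=4C_1^2\eps\lambda^{-2}$, so that $|(\nabla u)_Q|\le\lambda/2$ on its squares. We apply Lemma \ref{lem:local} with $q=2$, $\beta=0$ and $\Lambda=\sqrt\pi M'$. Writing $\ell_Q=\Ha(K\cap3Q)$, we get from Chebyshev's inequality
\begin{align*}
|Q\cap\{|\nabla u|>\lambda\}|&\le\min\Big\{s^2,\ \frac C{\lambda^2}\int_{Q\cap U}g^2+\frac{C\ell_Q^2}{\lambda^2}\Big\}\le\frac C{\lambda^2}\int_{Q\cap U}g^2+\frac{Cs\,\ell_Q}\lambda ,
\end{align*}
where we used $\min\{a^2,b+c^2\}\le b+ac$ for $a,b,c\ge0$. Summation over the grid gives
$$|\{|\nabla u|>\lambda\}|\le C\lambda^{-2}\int_Ug^2+C\lambda^{-3}\eps\,\Ha(K).$$
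It remains to multiply by $4\lambda^3$ and to integrate over $0<\lambda<M'$. \eop

\section{Proof of the main rigidity result}\label{sec:proof}

\noindent{\em Proof of Theorem \ref{th:strong}.} Let $U_1,\dots,U_n$ and $L$ be given by Lemma \ref{lem:cut}, and let $R_j$ be the rotation which Theorem \ref{th:piece} associates with $U_j$. That theorem, for a disc containing $\Omega$, and Corollary \ref{cor:four} give the two integral estimates in \eqref{eq:strong}, even on $U_j$. In particular $\int_{U_j}|\nabla y-R_j|\le C_2\sqrt\eps$ with $C_2=C_2(\Omega,M,p,\rho)$.

To obtain the uniform bound we cut once more. Put $\eps_0=\rho^3/L$ and $T=C_2\sqrt\eps/\eps_0$. Let $c_j$ be a componentwise median of $y-R_j\,\cdot$ on $U_j$, and let $f$ be one of the four functions $\pm(y-R_j\,\cdot-c_j)^i\chi_{U_j}$, $i=1,2$. By \eqref{eq:coarea} there is $t\in(0,T)$ such that $A=\{f>t\}\subset U_j$ has finite perimeter and
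$$\Ha(\partial^*A\setminus K_{U_j})\le C_2\sqrt\eps/T=\eps_0\le\rho^3 .$$
We have $|A|\le\frac12|U_j|$ by the choice of $c_j$, so \eqref{eq:S2} gives $|A|\le4\rho^6$ for $\eps\le\eps_0$. Let $P_j$ be what remains of $U_j$ after these four sets are removed, and let $P_0=\Omega\setminus\bigcup_{j\ge1}P_j$. Then $|y-(R_j\,\cdot+c_j)|\le\sqrt2\,T$ on $P_j$ for $j\ge1$. Since $n\le|\Omega|\rho^{-2}$ and $\Omega\cap\partial^*P_0\subset\bigcup_{j\ge1}\partial^*P_j$, \eqref{eq:partition} follows from \eqref{eq:cut}. \eop

\medskip
\noindent{\em Proof of Theorem \ref{th:main}.} If $M<1$, then $\dist(\nabla y,SO(2))\ge\sqrt2-1$, and no $y$ satisfies \eqref{eq:hyp} for small $\eps$. So let $M\ge1$, and apply Theorem \ref{th:strong} with $p=2-2\eta$. We set $R_0=\Id$, $c_0=0$ and
$$\hat y=\id\ \text{ on }P_0,\qquad \hat y=y\ \text{ on }\Omega\setminus P_0 .$$
The map $y$ is bounded on $\Omega\setminus P_0$ by \eqref{eq:strong}. Hence $\hat y$ is bounded, belongs to $SBV_{2M}(\Omega)$, and $J_{\hat y}\subset J_y\cup\Sigma$. As $W(\nabla\hat y)\le W(\nabla y)$ a.e., \eqref{eq:partition} gives $E_\eps(\hat y)\le E_\eps(y)+C\rho$, and thus \eqref{eq:energy}.

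The function $|\hat y-y|^2+|\nabla\hat y-\nabla y|^2$ is integrable and vanishes a.e.\ outside $P_0$. Choose a compact set $Z\subset P_0$ such that its integral over $P_0\setminus Z$ is at most $\eps\rho$. Then $\Omega_y=\Omega\setminus Z$ is open, $|\Omega\setminus\Omega_y|\le C\rho$, and \eqref{eq:close} holds.

As the partition of $\Omega_\rho$ we take the sets $P_j\cap\Omega_\rho$, $j=0,\dots,n$. Their perimeters in $\Omega_\rho$ add up to at most $2\Ha(\Sigma)\le2(M+C\rho)$. It remains to check \eqref{eq:mainest}.

For (i), note that $J_u\subset J_y\cup\Sigma\cup\partial\Omega_\rho$. Where $\Omega$ is the subgraph of a Lipschitz function $\phi$, the set $\Omega_\rho$ is, for small $r=c_0\rho$, the subgraph of $\min_{|z|\le r}\big(\phi(\cdot+z)-\sqrt{r^2-z^2}\big)$. This function has the same Lipschitz bound as $\phi$, so $\Ha(\partial\Omega_\rho)\le C(\Omega)$.

For the other estimates, recall that $u=0$ on $P_0$ and that $\nabla u=\nabla y-R_j$ on $P_j\cap\Omega_\rho$ for $1\le j\le n\le|\Omega|\rho^{-2}$. The first bound in \eqref{eq:strong} gives (ii). The second gives (iv), because $|\nabla u|^2\le(M+\sqrt2)^{2-p}|\nabla u|^p$ and $p/2=1-\eta$. Finally, let $F\in\R^{2\times2}$ and let $S\in SO(2)$ be closest to $F$. Then $|S-\Id|\le2|F-\Id|$ and $e(S-\Id)=-\frac12(S-\Id)^T(S-\Id)$, whence
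$$|e(F-\Id)|\le\dist(F,SO(2))+2|F-\Id|^2 .$$
Taking $F=R_j^T\nabla y$, we obtain (iii) from \eqref{eq:hyp} and the third bound in \eqref{eq:strong}. \eop

\begin{thebibliography}{99}

\bibitem{AFP}
{\sc L.~Ambrosio, N.~Fusco, D.~Pallara}.
{\em Functions of bounded variation and free discontinuity problems}.
Oxford University Press, Oxford 2000.

\bibitem{CCS}
{\sc F.~Cagnetti, A.~Chambolle, L.~Scardia}.
{\em Korn and Poincar\'e-Korn inequalities for functions with a small jump set}.
Math.\ Ann.\ {\bf 383} (2022), 1179--1216.

\bibitem{CCF}
{\sc A.~Chambolle, S.~Conti, G.~Francfort}.
{\em Korn-Poincar\'e inequalities for functions with a small jump set}.
Indiana Univ.\ Math.\ J.\ {\bf 65} (2016), 1373--1399.

\bibitem{CCI}
{\sc A.~Chambolle, S.~Conti, F.~Iurlano}.
{\em Approximation of functions with small jump sets and existence of strong minimizers of Griffith's energy}.
J.\ Math.\ Pures Appl.\ {\bf 128} (2019), 119--139.

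\bibitem{CGP}
{\sc A.~Chambolle, A.~Giacomini, M.~Ponsiglione}.
{\em Piecewise rigidity}.
J.\ Funct.\ Anal.\ {\bf 244} (2007), 134--153.

\bibitem{CFI}
{\sc S.~Conti, M.~Focardi, F.~Iurlano}.
{\em Integral representation for functionals defined on $SBD^p$ in dimension two}.
Arch.\ Ration.\ Mech.\ Anal.\ {\bf 223} (2017), 1337--1374.

\bibitem{CS}
{\sc S.~Conti, B.~Schweizer}.
{\em Rigidity and Gamma convergence for solid-solid phase transitions with $SO(2)$ invariance}.
Comm.\ Pure Appl.\ Math.\ {\bf 59} (2006), 830--868.

\bibitem{DCL}
{\sc E.~De Giorgi, M.~Carriero, A.~Leaci}.
{\em Existence theorem for a minimum problem with free discontinuity set}.
Arch.\ Ration.\ Mech.\ Anal.\ {\bf 108} (1989), 195--218.

\bibitem{FM}
{\sc G.~A.~Francfort, J.-J.~Marigo}.
{\em Revisiting brittle fracture as an energy minimization problem}.
J.\ Mech.\ Phys.\ Solids {\bf 46} (1998), 1319--1342.

\bibitem{F-KP}
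{\sc M.~Friedrich}.
{\em A Korn-Poincar\'e-type inequality for special functions of bounded deformation}.
arXiv:1503.06755.

\bibitem{F-lin}
{\sc M.~Friedrich}.
{\em A derivation of linearized Griffith energies from nonlinear models}.
Arch.\ Ration.\ Mech.\ Anal.\ {\bf 225} (2017), 425--467.

\bibitem{F-pK}
{\sc M.~Friedrich}.
{\em A piecewise Korn inequality in SBD and applications to embedding and density results}.
SIAM J.\ Math.\ Anal.\ {\bf 50} (2018), 3842--3918.

\bibitem{F-John}
{\sc M.~Friedrich}.
{\em On a decomposition of regular domains into John domains with uniform constants}.
arXiv:1605.00130.

\bibitem{F-ns}
{\sc M.~Friedrich}.
{\em Griffith energies as small strain limit of nonlinear models for nonsimple brittle materials}.
Math.\ Eng.\ {\bf 2} (2020), 75--100.

\bibitem{FKZ}
{\sc M.~Friedrich, L.~Kreutz, K.~Zemas}.
{\em Geometric rigidity in variable domains and derivation of linearized models for elastic materials with free surfaces}.
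arXiv:2107.10808.

\bibitem{FS}
{\sc M.~Friedrich, B.~Schmidt}.
{\em A quantitative geometric rigidity result in SBD}.
arXiv:1503.06821.

\bibitem{FSol}
{\sc M.~Friedrich, F.~Solombrino}.
{\em Quasistatic crack growth in 2d-linearized elasticity}.
Ann.\ Inst.\ H.\ Poincar\'e Anal.\ Non Lin\'eaire {\bf 35} (2018), 27--64.

\bibitem{FJM}
{\sc G.~Friesecke, R.~D.~James, S.~M\"uller}.
{\em A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}.
Comm.\ Pure Appl.\ Math.\ {\bf 55} (2002), 1461--1506.

\bibitem{KVV}
{\sc R.~Kannan, S.~Vempala, A.~Vetta}.
{\em On clusterings: good, bad and spectral}.
J.\ ACM {\bf 51} (2004), 497--515.

\bibitem{LLL}
{\sc C.~Labourie, L.~Lamberti, A.~Lemenant}.
{\em Good access to the crack and integrability of the full gradient for Griffith almost-minimizers in the plane}.
arXiv:2607.19229.

\bibitem{Sch}
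{\sc B.~Schmidt}.
{\em A Griffith-Euler-Bernoulli theory for thin brittle beams derived from nonlinear models in variational fracture mechanics}.
arXiv:1602.07594.

\bibitem{Sim}
{\sc L.~Simon}.
{\em Schauder estimates by scaling}.
Calc.\ Var.\ Partial Differential Equations {\bf 5} (1997), 391--407.

\end{thebibliography}

\end{document}
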